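\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Ben-Or's Bound for Randomized Computation Trees]
{Ben-Or's Lower Bound for Randomized Computation Trees
Recognizing Semi-algebraic Sets in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

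\begin{abstract}
Let $S\subset\R^n$ be defined by a Boolean formula in any number of
polynomials of degree at most $\delta$ whose real zero sets meet
transversally, and suppose that the interior of $S$ has $N$ connected
components. We prove that every randomized algebraic computation tree
recognizing $S$ with two-sided error $1/3$ has height at least
$\frac1{12}\log N-O(n\log 2\delta)$. We also prove the lower bound
$\Omega((\log N-O(n))/\log 2n)$, which does not depend on $\delta$. To our
knowledge, randomized versions of Ben-Or's bound were previously known only
for hyperplane arrangements and polyhedra, under a hypothesis relating the
number of faces to the number of hyperplanes. We remove that hypothesis as
well. The main step is a degree bound for the corners of an arbitrary set
recognized by a randomized tree. In contrast, Yao's bound in terms of the sum
of the Betti numbers fails for randomized trees, even in general position.
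\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\R^n$ be a semi-algebraic set, and let $b_i(S)$ denote its Betti
numbers, so that $b_0(S)$ is its number of connected components. Throughout,
$\log$ is the logarithm to base $2$. Many lower bounds in computational
geometry rest on the following theorem of Ben-Or \cite{BenOr}.

\begin{theorem}\label{the:benor}
Every deterministic algebraic computation tree recognizing $S$ has height at
least $c_1\log b_0(S)-c_2n$, where $c_1,c_2>0$ are absolute constants.
\end{theorem}

Yao \cite{Yao} showed that for compact $S$ one can replace $b_0(S)$ by
$\sum_ib_i(S)$.

It is a long-standing problem to determine how much of this theory survives
when the algorithm may toss coins and err with bounded probability (see
\cite{GKMS,Grigoriev}). Theorem \ref{the:benor} does not survive as stated.
The $n!$ permutations of $(1,\ldots,n)$ are recognized in $O(n)$ steps by
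comparing $\prod_i(z-x_i)$ with $\prod_i(z-i)$ at a random
$z\in\{1,\ldots,3n\}$. This phenomenon was studied by B\"urgisser, Karpinski
and Lickteig \cite{BKL}. It depends on $S$ having large codimension, so the
natural question is whether the bound holds with $b_0(\Int S)$ in place of
$b_0(S)$.

The difficulty is that no single tree in the support of a randomized algorithm
has to recognize $S$. A tree which overlooks a few of the walls of $S$ may
accept a connected set, so Ben-Or's argument cannot be applied one tree at a
time.

The known positive results concern sets bounded by hyperplanes. Grigoriev,
Karpinski, Meyer auf der Heide and Smolensky \cite{GKMS} treated randomized
decision trees with tests of bounded degree. For computation trees, whose
tests can have exponential degree, Grigoriev and Karpinski \cite{GK} proved an
$\Omega(n^2)$ bound for the knapsack problem. Grigoriev \cite{Grigoriev} then
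obtained the bound $\Omega(\log N)$ for an arrangement of $m$ hyperplanes, or
a polyhedron with $m$ facets, having $N=m^{\Omega(n)}$ faces. This gives
$\Omega(n\log n)$ for element distinctness.

In this paper we allow curved walls, and we make no assumption on their
number. A finite family $\PP\subset\R[X_1,\ldots,X_n]$ is in \emph{general
position} if, at every point of $\R^n$, the members of $\PP$ vanishing there
have linearly independent gradients. A set is \emph{$\PP$-semi-algebraic} if
membership in it depends only on the signs of the members of $\PP$.

\medskip
\noindent\textbf{Main Results.}
In both statements, $h$ is the height of a randomized algebraic computation
tree recognizing $S\subset\R^n$ with error $\varepsilon<1/2$, and
$\theta=1-2\varepsilon$.

\begin{theorem}\label{the:main}
Let $\PP$ be a family in general position of polynomials of degree at most
$\delta$, where $\delta\ge1$, and let $S$ be a $\PP$-semi-algebraic set with
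non-empty interior. Then
\begin{align}
\log b_0(\Int S)&\le \frac4\theta\,(h+n)+2n\log\delta+1,\label{eqn:main1}\\
\log b_0(\Int S)&\le 4h\left\lceil\frac{\ln 2n}{\theta}\right\rceil+n+3.
\label{eqn:main2}
\end{align}
\end{theorem}

\begin{theorem}\label{the:linear}
\begin{enumerate}
\item If $S$ is a closed $n$-dimensional convex polyhedron with $N$ non-empty
faces, then $\log N\le\frac4\theta(h+n)+1$.
\item If $S$ is the union of $N$ pairwise disjoint non-empty open convex
polyhedra, then $\log N\le\frac8\theta(h+n)+2$. This applies in particular to
the complement of any hyperplane arrangement.
\end{enumerate}
\end{theorem}

For bounded $\delta$, inequality \eqref{eqn:main1} is Ben-Or's bound with
different constants. Theorem \ref{the:linear} assumes neither general position
nor any relation between $N$ and the number of hyperplanes. Our method also
gives a randomized form of the output-sensitive lower bound of Kirkpatrick and
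Seidel \cite{KS} for planar convex hulls (Corollary \ref{cor:hull}).

\begin{remark}
We do not answer the question for all semi-algebraic sets. Our central
estimate, Theorem \ref{the:corners}, holds for every $S$, but it counts corners
rather than components. We can pass from corners to components only under the
hypotheses of Theorems \ref{the:main} and \ref{the:linear}. We also do not
know whether the term $2n\log\delta$ in \eqref{eqn:main1} is necessary.
\end{remark}

\section{Brief Outline}

Suppose that near a point $p$ the set $S$ looks like the orthant
$y_1>0,\ldots,y_n>0$. We run the algorithm on a point very close to $p$ with
$y_1\gg\cdots\gg y_n>0$, and let $F$ be the product of the polynomials that it
tests. If the initial monomial of $F$ at $p$ does not involve $y_i$, then the
algorithm does not notice a change in the sign of $y_i$. Hence each variable
occurs in the initial monomial with probability at least $\theta$. This
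observation, and the use of the degree of a gradient map, come from
\cite{GKMS,GK,Grigoriev}.

What is new is the way we count the points $p$. If $y_i$ occurs in the initial
monomial, then $\partial_iF/F$ has initial monomial $1/y_i$ at $p$, and it has
a pole of order at most one at every other point. We multiply products of such
functions by polynomials concentrated at $p$. This produces many linearly
independent functions on the graph of $\nabla F/F$, a variety of degree
$2^{O(h+n)}$. To share the polynomials equally among the points, we shift their
orders of vanishing by suitable constants. This is the method of handicaps,
introduced by Yu and Zhao \cite{YZ} for the joints problem (see also
\cite{TYZ}). Finally, the entropy argument behind Shearer's inequality
\cite{CGFS} accounts for the variables missing from the initial monomial. The
hypersurfaces through $p$ are never enumerated, which is why their number
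plays no role.

Sections \ref{sec:alg} and \ref{sec:algo} contain algebraic and algorithmic
preliminaries. In Section \ref{sec:poles} we carry out the dimension count, and
in Section \ref{sec:corners} we use it to bound the number of corners. We prove
Theorem \ref{the:linear} in Section \ref{sec:linear} and Theorem
\ref{the:main} in Section \ref{sec:general}. In Section \ref{sec:betti} we show
that these results do not extend to the sum of the Betti numbers.

\section{Algebraic Preliminaries}\label{sec:alg}

\subsection{Initial exponents}
For $\alpha\in\Z^k$ let $|\alpha|=\alpha_1+\cdots+\alpha_k$. We order $\Z^k$ by
comparing the tuples $(|\alpha|,\alpha_k,\ldots,\alpha_1)$ lexicographically.
For a non-zero $F\in\C[y_1,\ldots,y_k]$, let $\ini(F)$ be the least exponent
occurring in $F$. The rule $\ini(F/G)=\ini(F)-\ini(G)$ extends $\ini$ to a
valuation on rational functions, and $|\ini(F)|$ is the order of $F$ at the
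origin. Let $e_1,\ldots,e_k$ be the standard basis of $\Z^k$. Since the order
on $\Z^k$ is invariant under translation, every non-zero polynomial $F$
satisfies
\begin{equation}\label{eqn:pole}
\ini(F)_i>0\quad\Longrightarrow\quad\ini(\partial_iF/F)=-e_i .
\end{equation}

For $0<\kappa<1$ put $w_i=1+\kappa^{k+1-i}$, so that $1<w_1<\cdots<w_k<2$. For
$t>0$ consider the point $t^w=(t^{w_1},\ldots,t^{w_k})$ and the segments
\[
\sigma_i(t)=\{y\in\R^k\mid |y_i|\le t^{w_i},\ y_j=t^{w_j}\text{ for }j\ne i\},
\qquad 1\le i\le k .
\]
Each segment has $t^w$ as an endpoint.

\begin{lemma}\label{lem:segment}
Let $F$ be a non-zero polynomial. For every sufficiently small $\kappa$, and
then every sufficiently small $t$, we have $F(t^w)\neq0$, and $F$ has no zero
on any segment $\sigma_i(t)$ with $\ini(F)_i=0$.
\end{lemma}

\begin{proof}
Let $\alpha=\ini(F)$. For small $\kappa$, every other exponent $\beta$ of $F$
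satisfies $w\cdot\beta>w\cdot\alpha$. At all the points in question,
$y^\alpha=t^{w\cdot\alpha}$ and $|y^\beta|\le t^{w\cdot\beta}$. Hence the
initial term dominates as $t\to0$.
\end{proof}

\subsection{Initial exponents along a variety}\label{sub:along}
Let $Y\subset\C^n$ be an irreducible variety of codimension $k\geq1$. Let
$g_1,\ldots,g_k$ be polynomials vanishing on $Y$ whose differentials are
independent at some point of $Y$. A \emph{frame} at $p\in Y$ is a tuple
$v_1,\ldots,v_k\in\C^n$ such that the matrix $(dg_i(p)v_j)_{i,j}$ is the
identity.

\begin{lemma}\label{lem:generic}
For every non-zero polynomial $F$ there are $\ini_Y(F)\in\N^k$ and a non-empty
Zariski open set $U_Y(F)\subset Y$ with the following property. For every
$p\in U_Y(F)$, frames at $p$ exist, and for each of them the polynomial
$F(p+\sum_iy_iv_i)$ is non-zero with initial exponent $\ini_Y(F)$.
\end{lemma}

\begin{proof}
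The $g_i$ generate the maximal ideal of the local ring of $\C^n$ along $Y$. Let
$\mu$ be the order of $F$ in this ring. Clearing denominators, we obtain a
polynomial identity
\begin{equation}\label{eqn:expansion}
uF=\sum_{|\beta|=\mu}c_\beta\,g^\beta ,
\end{equation}
in which $u$ and at least one $c_\beta$ do not vanish identically on $Y$. Let
$\alpha$ be the least exponent with $c_\alpha|_Y\neq0$. Let $U_Y(F)$ consist of
the points of $Y$ at which $uc_\alpha\ne0$ and the $dg_i$ are independent.
Since $g_i(p+\sum_jy_jv_j)=y_i+O(\|y\|^2)$, the lowest homogeneous part of
$F(p+\sum_iy_iv_i)$ is $u(p)^{-1}\sum_\beta c_\beta(p)y^\beta$. So we may take
$\ini_Y(F)=\alpha$.
\end{proof}

Note that $\ini_Y(FG)=\ini_Y(F)+\ini_Y(G)$.

\section{Algorithmic Preliminaries}\label{sec:algo}

\subsection{Randomized computation trees}
An \emph{algebraic computation tree} with input $x\in\R^n$ has three kinds of
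nodes. A computation node adds, subtracts or multiplies two quantities, each of
which is an input coordinate, a real constant or an earlier result. A branch
node has three children and selects one of them according to the sign of such a
quantity. A leaf accepts or rejects. The \emph{height} is the largest number of
computation and branch nodes on a path. Allowing division changes the height by
at most a constant factor, since numerators and denominators can be stored
separately.

A \emph{randomized tree} of height $h$ is a probability distribution on
finitely many trees of height at most $h$. It \emph{recognizes $S$ with error
$\varepsilon$} if, for every $x\in\R^n$, it decides correctly whether $x\in S$
with probability at least $1-\varepsilon$.

Each branch node tests a polynomial in $x$. We call a leaf \emph{open} if its
path takes the zero branch exactly at those nodes where the tested polynomial
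is identically zero. A tree of height at most $h$ has at most $2^h$ open
leaves. For an open leaf $\ell$, let $F_\ell$ be the product of the non-zero
polynomials tested on its path. We use the following three facts.
\begin{enumerate}
\item[(a)] $F_\ell$ can be computed with at most $h$ multiplications.
\item[(b)] An input at which no $F_\ell$ vanishes reaches an open leaf. Indeed,
every partial path obeying the rule above extends to an open leaf, so each
non-zero polynomial tested on it divides some $F_\ell$.
\item[(c)] If $F_\ell$ has no zero on a connected set, and one point of this set
reaches $\ell$, then all of its points reach $\ell$.
\end{enumerate}

\subsection{The degree of the logarithmic gradient}
We need two classical results. In both, affine operations are free and the
remaining multiplications and divisions are counted. By Baur and Strassen
\cite{BS}, if $F$ can be computed in $L$ steps, then $F$ and all its first
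partial derivatives can be computed in $3L$ steps. By Strassen's degree bound
\cite{Strassen}, the closure of the graph of a tuple of rational functions
computable in $L$ steps has degree at most $2^L$.

For a non-zero polynomial $F$ on $\C^k$, let $\Gamma_F\subset\C^{2k}$ be the
closure of the graph of $\nabla F/F$. Let $H_F(m)$ be the dimension of the
space of rational functions on $\C^k$ that can be written as polynomials of
degree at most $m$ in the coordinates and the components of $\nabla F/F$. This
is the affine Hilbert function of $\Gamma_F$. If $F$ can be computed with $h$
multiplications, then $\deg\Gamma_F\le2^{3h+k}$, and therefore
\begin{equation}\label{eqn:hilbert}
H_F(m)\le2^{3h+k}\,\frac{m^k}{k!}+O(m^{k-1})\qquad(m\to\infty).
\end{equation}

\section{Poles of logarithmic derivatives at finitely many points}
\label{sec:poles}

Fix a set $P\subset\C^k$ of $N\geq1$ points. For each $p\in P$ fix a system of
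affine coordinates centered at $p$. We write $\ini_p$, $\ord_p$ and
$\partial^p_i$ for the initial exponent, the order and the partial derivatives
in these coordinates. For a non-zero polynomial $F$, a set
$A\subset\{1,\ldots,k\}$ and an integer $r\ge1$, put
\begin{align*}
A_p(F)&=\{i\mid\ini_p(F)_i>0\},\\
B_r(A)&=\{\beta\in\N^k\mid|\beta|\le r,\ \beta_i=0\text{ for }i\notin A\}.
\end{align*}
For $\Delta,B\subset\Z^k$ we write
$\Delta-B=\{\alpha-\beta\mid\alpha\in\Delta,\ \beta\in B\}$.

\begin{proposition}\label{prop:count}
For every $r\ge1$ there are finite sets $\Delta_p\subset\N^k$, $p\in P$, with
$\#\Delta_p\ge\binom{r+k}{k}/N$, such that every non-zero polynomial $F$
satisfies
\[
\sum_{p\in P}\#\bigl(\Delta_p-B_r(A_p(F))\bigr)\le H_F(2r+N).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the sets.}
Let $V$ be the space of polynomials of degree at most $r$, and let
$M=\dim V=\binom{r+k}{k}$. For $c\in\R^P$, let $\Delta_p(c)$ be the set of all
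$\ini_p(G)$, where $G$ runs over the non-zero elements of $V$ satisfying
\begin{equation}\label{eqn:handicap}
\ord_pG-c_p\le\ord_qG-c_q\qquad\text{for all }q\in P.
\end{equation}
Every non-zero $G\in V$ satisfies \eqref{eqn:handicap} for some $p$. Hence the
linear map sending $G$ to its Taylor coefficients indexed by the pairs
$(p,\alpha)$ with $\alpha\in\Delta_p(c)$ is injective, and
$\sum_p\#\Delta_p(c)\ge M$.

Let $c$ range over the simplex given by $c\ge0$ and $\sum_pc_p=N(r+1)$. Let
$K_p$ be the subset of this simplex on which $\#\Delta_p(c)\ge M/N$. We have
just seen that the $K_p$ cover the simplex. The orders of a non-zero $G\in V$
lie in $\{0,\ldots,r\}$, so the condition $\alpha\in\Delta_p(c)$ defines a
finite union of closed polyhedra. Thus each $K_p$ is closed. If $c_p=0$, then
$c_q\geq r+1$ for some $q$, so \eqref{eqn:handicap} is impossible and
$c\notin K_p$. Consequently, for each $J\subset P$, the face on which $c$ is
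supported in $J$ is covered by the $K_p$ with $p\in J$. The lemma of Knaster,
Kuratowski and Mazurkiewicz \cite{KKM} states that closed sets with this
property have a common point. Fix such a point $c$ and put
$\Delta_p=\Delta_p(c)$.

\emph{Step 2: construction of functions.}
Let $Q_p$ be a polynomial of degree less than $N$ which vanishes on
$P\setminus\{p\}$ and not at $p$. For each $\gamma\in\Delta_p-B_r(A_p(F))$
choose one representation $\gamma=\ini_p(G)-\beta$, where $G\in V$ satisfies
\eqref{eqn:handicap} and $\beta\in B_r(A_p(F))$. Put
\[
\Phi_{p,\gamma}=Q_p\,G\prod_{i\in A_p(F)}
\left(\frac{\partial^p_iF}{F}\right)^{\beta_i}.
\]
Each $\partial_i^p$ has constant coefficients, so $\Phi_{p,\gamma}$ belongs to
the space whose dimension is $H_F(2r+N)$. By \eqref{eqn:pole},
$\ini_p(\Phi_{p,\gamma})=\gamma$. A logarithmic derivative has order at least
$-1$ at every point. Hence for $q\ne p$,
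\begin{equation}\label{eqn:strict}
\ord_q\Phi_{p,\gamma}-c_q\ \ge\ 1+\ord_qG-c_q-|\beta|\ >\ |\gamma|-c_p .
\end{equation}

\emph{Step 3: linear independence.}
Consider a non-trivial linear combination of the $\Phi_{p,\gamma}$. Among the
terms that occur, choose $(p,\gamma)$ minimizing $|\gamma|-c_p$. Keeping this
$p$, take $\gamma$ least possible. The other terms $\Phi_{p,\gamma'}$ have a
larger initial exponent at $p$. A term $\Phi_{q,\gamma'}$ with $q\neq p$
satisfies, by \eqref{eqn:strict},
\[
\ord_p\Phi_{q,\gamma'}-c_p>|\gamma'|-c_q\ge|\gamma|-c_p ,
\]
so it too has a larger initial exponent at $p$. The combination therefore has
initial exponent $\gamma$ at $p$, and in particular it is not zero. This proves
the proposition.
\end{proof}

The next lemma bounds the summands from below when $F$ is random.

\begin{lemma}\label{lem:entropy}
Let $\Delta\subset\N^k$ be finite and non-empty, and let $0<\theta\leq1$. Let
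$A$ be a random subset of $\{1,\ldots,k\}$ with $\Pr[i\in A]\ge\theta$ for
every $i$. Then
\[
\E\,\#\bigl(\Delta-B_r(A)\bigr)\ge(\#\Delta)^{1-\theta}(r/k)^{\theta k}.
\]
\end{lemma}

\begin{proof}
Let $(X_1,\ldots,X_k)$ be uniformly distributed on $\Delta$. Let $\rho_i$ be
the conditional entropy of $X_i$ given $X_1,\ldots,X_{i-1}$, so that
$\sum_i\rho_i=\log\#\Delta$. Put $u_i=\log(r/k)-\rho_i$ and
$A'=\{i\in A\mid u_i>0\}$.

Let $\pi$ be the projection which forgets the coordinates in $A'$. Since
conditioning does not increase entropy,
$\log\#\pi(\Delta)\ge\sum_{i\notin A'}\rho_i$. Over each point of
$\pi(\Delta)$, the set $\Delta-B_r(A)$ contains a translate of $-B_r(A')$.
With $a=\#A'$, this translate has $\binom{r+a}{a}\ge(r/k)^a$ elements. Hence
\[
\log\#\bigl(\Delta-B_r(A)\bigr)\ge\log\#\Delta+\sum_{i\in A}\max(u_i,0).
\]
The expectation of the right-hand side is at least
\[
\log\#\Delta+\theta\sum_iu_i=(1-\theta)\log\#\Delta+\theta k\log(r/k),
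\]
and the lemma follows from Jensen's inequality.
\end{proof}

\section{Counting the corners of a set recognized by a randomized tree}
\label{sec:corners}

\begin{definition}\label{def:corner}
A set $\Sigma\subset\R^k$ is \emph{sensitive} if, for every $\kappa\in(0,1)$
and all sufficiently small $t>0$, each of the segments
$\sigma_1(t),\ldots,\sigma_k(t)$ meets both $\Sigma$ and its complement.

An irreducible variety $Y\subset\C^n$ of codimension $k\geq1$ is a
\emph{corner} of $S\subset\R^n$ if there are real polynomials $g_1,\ldots,g_k$
as in Section \ref{sub:along} with the following property. For all $p$ in a
subset of $Y\cap\R^n$ which is Zariski dense in $Y$, there is a real frame
$v_1,\ldots,v_k$ at $p$ such that the set
$\{y\in\R^k\mid p+\sum_iy_iv_i\in S\}$ is sensitive.
\end{definition}

\begin{theorem}\label{the:corners}
Let $S\subset\R^n$ be recognized with error $\varepsilon<1/2$ by a randomized
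tree of height $h$, and let $\theta=1-2\varepsilon$. Then for each $k$, the sum
of the degrees of the corners of $S$ of codimension $k$ is at most
$2^{4(h+k)/\theta}$.
\end{theorem}

We first show that a random tree notices each direction at a corner. Here and
below, $T$ is drawn from the randomized tree, and the polynomials $g_i$ are
fixed for each corner.

\begin{lemma}\label{lem:notice}
Let $Y$ be a corner of $S$ of codimension $k$. One can choose an open leaf
$\ell(T,Y)$ in every tree $T$ so that
\[
\Pr\bigl[\ini_Y(F_{\ell(T,Y)})_i>0\bigr]\ge\theta\qquad(1\le i\le k).
\]
\end{lemma}

\begin{proof}
There are finitely many open leaves $\ell$ in all the trees together. Choose a
point $p$ and a frame as in Definition \ref{def:corner}, with $p$ in every
$U_Y(F_\ell)$. Identify $y\in\R^k$ with the input $p+\sum_iy_iv_i$. Choose
$\kappa$, and then $t$, so that Lemma \ref{lem:segment} holds for the
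restrictions of all the $F_\ell$, and so that every $\sigma_i(t)$ meets both
$S$ and its complement. By (b), the input $t^w$ reaches an open leaf of each
$T$. Call this leaf $\ell(T,Y)$.

Fix $i$, and choose $z\in\sigma_i(t)$ such that exactly one of $t^w$ and $z$
lies in $S$. This choice does not depend on $T$. Suppose that
$\ini_Y(F_{\ell(T,Y)})_i=0$. By Lemmas \ref{lem:segment} and \ref{lem:generic}
and by (c), the inputs $t^w$ and $z$ reach the same leaf, so $T$ errs on one of
them. This has probability at most $2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:corners}]
Take any non-empty finite family of distinct corners of codimension $k$, and
let $N$ be the sum of their degrees. Let $L\subset\C^n$ be a generic affine
subspace of dimension $k$. It meets each $Y$ in the family transversally in
$\deg Y$ points. These points lie in every $U_Y(F_\ell)$, and on no other
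member of the family. Let $P\subset L\cong\C^k$ be the resulting set of $N$
points.

At $p\in L\cap Y$ there is a unique frame parallel to $L$, and we use it as the
coordinate system at $p$. By Lemma \ref{lem:generic}, each $F_\ell|_L$ is
non-zero and $\ini_p(F_\ell|_L)=\ini_Y(F_\ell)$. Put
\[
A_{p,T}=A_p\bigl(F_{\ell(T,Y)}|_L\bigr).
\]
By Lemma \ref{lem:notice}, each index belongs to $A_{p,T}$ with probability at
least $\theta$.

Let $r$ be large, and let $\Delta_p$ be the sets of Proposition
\ref{prop:count}. They do not depend on $T$, and $\#\Delta_p\ge(r/k)^k/N$.
Summing Lemma \ref{lem:entropy} over $p$ gives
\begin{equation}\label{eqn:lower}
\E\sum_{p\in P}\#\bigl(\Delta_p-B_r(A_{p,T})\bigr)\ge N^\theta(r/k)^k .
\end{equation}
On the other hand, fix $T$ and group the points according to their leaf
$\ell(T,Y)$. Restriction to $L$ does not increase the number of
multiplications. So Proposition \ref{prop:count}, (a) and \eqref{eqn:hilbert}
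give
\begin{equation}\label{eqn:upper}
\sum_{p\in P}\#\bigl(\Delta_p-B_r(A_{p,T})\bigr)
\le\sum_{\ell}H_{F_\ell|_L}(2r+N)
\le2^{4h+k}\,\frac{(2r)^k}{k!}+O(r^{k-1}),
\end{equation}
where $\ell$ runs over the at most $2^h$ open leaves of $T$. We compare
\eqref{eqn:lower} with \eqref{eqn:upper} and let $r\to\infty$. Since
$k^k/k!\le e^k$, we obtain
\[
N^\theta\le2^{4h}(4e)^k\le2^{4(h+k)}.\qedhere
\]
\end{proof}

Summing a geometric series over $k$ gives the following.

\begin{corollary}\label{cor:total}
The number of corners of $S$, together with the variety $\C^n$ itself, is at
most $2^{1+4(h+n)/\theta}$.
\end{corollary}

\section{Polyhedral sets}\label{sec:linear}

\begin{proof}[Proof of Theorem \ref{the:linear}]
Let $\Pi$ be a closed $n$-dimensional convex polyhedron, and let $\Pi_0$ be a
face of codimension $k\ge1$. Choose a chain of faces
$\Pi_0\subset\Pi_1\subset\cdots\subset\Pi_k=\Pi$ of consecutive dimensions, and
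a point $a_i$ in the relative interior of $\Pi_i$ for $1\le i\le k$. Let $g_i$
be the affine function which equals $1$ at $a_i$ and vanishes on $\Pi_0$ and at
the other $a_j$. For $p$ in the relative interior of $\Pi_0$, the vectors
$v_i=a_i-p$ form a frame.

For small $t$, the point with coordinates $t^w$ lies in the interior of $\Pi$.
Let $\lambda$ be an affine function which is non-negative on $\Pi$ and whose
zero set in $\Pi$ is $\Pi_{i-1}$. At the other endpoint of $\sigma_i(t)$, its
value is
\[
-t^{w_i}\lambda(a_i)+\sum_{j>i}t^{w_j}\lambda(a_j),
\]
which is negative for small $t$. Thus $\sigma_i(t)$ meets the interior, the
boundary and the complement of $\Pi$.

If $S=\Pi$, it follows that the complex affine hull of every non-empty proper
face is a corner. Distinct faces have distinct affine hulls, so (1) follows
from Corollary \ref{cor:total}.

Now let $S$ be as in (2), and let $C$ be one of the open polyhedra. The
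boundary of $C$ is disjoint from $S$. Hence the complex affine hull of every
non-empty proper face of $\overline C$ is again a corner of $S$. Choose a
vector $u$ which is parallel to no facet of any $\overline C$, and which is so
small that all the polyhedra
\[
C_u=(\overline C-u)\cap(\overline C+u)
\]
are non-empty. Then $C_u\subset C$. Let $x$ be a point of a minimal non-empty
face of $C_u$, and let $\Pi'$ and $\Pi''$ be the smallest faces of
$\overline C$ containing $x+u$ and $x-u$ respectively. A minimal non-empty face
is an affine subspace, cut out by the constraints that are tight on it. So the
face containing $x$ equals
\[
(\aff\Pi'-u)\cap(\aff\Pi''+u).
\]
This set is non-empty and contained in $C$. The pair $(\aff\Pi',\aff\Pi'')$
therefore determines $C$, and (2) follows from Corollary \ref{cor:total}.
\end{proof}

Theorem \ref{the:corners} needs only local information about $S$, so it can
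also be applied directly.

\begin{corollary}\label{cor:hull}
Let $3\le m\le n/2$. Suppose that a randomized tree decides, with error $1/3$,
whether the convex hull of $n$ points in the plane has exactly $m$ vertices.
Then its height is at least $(n-m)(\frac1{12}\log m-1)$.
\end{corollary}

\begin{proof}
Fix $m$ of the points at the vertices of a convex $m$-gon. Assign an edge to
each of the other $n-m$ points, and let $g_i$ be the signed distance of the
$i$-th of these points from the line of its edge, positive on the inner side.
The equations $g_i=0$ define an affine subspace of codimension $n-m$.

Start from a configuration in which each free point lies in the relative
interior of its edge. If all free points move slightly inwards, the hull has
$m$ vertices. If exactly one of them moves slightly outwards instead, the hull
has $m+1$ vertices. So the $m^{n-m}$ assignments give distinct corners, and
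Theorem \ref{the:corners} applies with $k=n-m$ and $\theta=1/3$.
\end{proof}

\section{Sets in general position}\label{sec:general}

Let $\PP$ and $S$ be as in Theorem \ref{the:main}. For
$I=\{g_1,\ldots,g_k\}\subset\PP$, the common real zero set $Z_I$ is either
empty or a manifold of codimension $k$. Consider the map
\[
Z_I\times\R^k\to\R^n,\qquad(x,\lambda)\mapsto x-\sum_i\lambda_i\nabla g_i(x).
\]
By Sard's theorem we can fix a point $a\in\R^n$ which is a regular value of all
these maps, and which lies in the image of none of the subsets
$\{\lambda_i=0\}$. Then every real solution of the system
\begin{equation}\label{eqn:lagrange}
g_1(x)=\cdots=g_k(x)=0,\qquad x-a=\sum_i\lambda_i\nabla g_i(x)
\end{equation}
is non-degenerate and has all $\lambda_i\neq0$. By B\'ezout's theorem there are
at most $\delta^{2n}$ real solutions for each $I$.

For a connected component $C$ of $\Int S$, choose a point $p_C\in\overline C$
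nearest to $a$. Let $I_C$ be the set of members of $\PP$ vanishing at $p_C$.
The complex zero set of $I_C$ is smooth at $p_C$. Let $Y_C$ be its irreducible
component through $p_C$.

\begin{proposition}\label{prop:components}
The point $p_C$ extends to a real solution of \eqref{eqn:lagrange} for
$I=I_C$, and $p_C$ determines $C$. The variety $Y_C$ determines $I_C$. Either
$Y_C=\C^n$ and $p_C=a$, or $Y_C$ is a corner of $S$.
\end{proposition}

\begin{proof}
Write $p=p_C$ and $I_C=\{g_1,\ldots,g_k\}$. Complete the $g_i$ to local
coordinates centered at $p$. We work in a coordinate box on which no other
member of $\PP$ vanishes. In this box, membership in $S$ depends only on the
signs of $g_1,\ldots,g_k$.

The open set $C$ meets one of the open orthants defined by the $g_i$, and hence
contains it. After changing signs, we may assume that this orthant is
$\{g_1>0,\ldots,g_k>0\}$. The point $p$ minimizes the distance to $a$ on its
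closure, so $p-a=\sum_i\lambda_i\nabla g_i(p)$ with all $\lambda_i\ge0$. By the
choice of $a$, all $\lambda_i$ are positive. The orthant can thus be read off
from the multipliers at $p$, and so $p$ determines $C$.

A member of $\PP$ vanishes on $Y_C$ if and only if it belongs to $I_C$, so
$Y_C$ determines $I_C$. If $k=0$, then $Y_C=\C^n$ and $p=a$.

Suppose that $k\geq1$, and fix $i$. We claim that the part of the box where
$g_j>0$ for all $j\ne i$ is not contained in $S$. Otherwise this connected open
set would lie in $C$. Since $\lambda_i>0$, making $g_i$ slightly negative would
then give a point of $\overline C$ nearer to $a$ than $p$.

The real points of $Y_C$ in the box form a manifold of dimension $n-k$, so they
are Zariski dense in $Y_C$. At any of them choose a real frame. In the
corresponding coordinates, $g_j=y_j+O(t^2)$ on $\sigma_i(t)$. Since all
$w_j<2$, for small $t$ the $g_j$ with $j\neq i$ are positive on $\sigma_i(t)$,
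while $g_i$ takes all three signs there. By the claim, $\sigma_i(t)$ meets both
$S$ and its complement. Hence $Y_C$ is a corner.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:main1}]
By Proposition \ref{prop:components}, at most $\delta^{2n}$ components have the
same $Y_C$. By Corollary \ref{cor:total}, there are at most
$2^{1+4(h+n)/\theta}$ possibilities for $Y_C$.
\end{proof}

To remove the dependence on $\delta$, we bound the number $\nu_Y$ of components
with $Y_C=Y$ in terms of the trees. For a corner $Y$ of this form, let
$\Lambda_Y\subset\C^n\times\C^n$ be its conormal variety. It is the closure of
the set of pairs $(p,\sum_i\lambda_i\nabla g_i(p))$, where $\lambda\in\C^k$ and
$p\in Y$ is a point at which the $dg_i$ are independent. It is irreducible of
dimension $n$. Each component $C$ with $Y_C=Y$ gives a point $(p_C,p_C-a)$ of
the affine linear section $\Lambda_Y\cap\{(x,\xi)\mid\xi=x-a\}$. This point is
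isolated in the section, because it comes from a non-degenerate solution of
\eqref{eqn:lagrange}. Hence
\begin{equation}\label{eqn:class}
\nu_Y\le\deg\Lambda_Y .
\end{equation}

\begin{lemma}\label{lem:conormal}
Let $F$ be a non-zero polynomial computable with $L$ multiplications. The sum
of $\deg\Lambda_Y$, over those $Y$ for which all entries of $\ini_Y(F)$ are
positive, is at most $2^{3L+n+1}$.
\end{lemma}

\begin{proof}
Let $W$ be the closure of the graph of $(x,s)\mapsto s\nabla F(x)/F(x)$. It is
irreducible of dimension $n+1$. By the theorems of Baur--Strassen and Strassen,
$\deg W\le2^{3L+n+1}$. So the components of $W_0=W\cap\{s=0\}$ have dimension
$n$, and their degrees add up to at most $2^{3L+n+1}$. It suffices to show that
$\Lambda_Y\subset W_0$ for each $Y$ in question.

Take $p\in U_Y(F)$ and a frame at $p$. In the notation of
\eqref{eqn:expansion}, put $R(y)=\sum_\beta c_\beta(p)y^\beta$. Fix $y$ with
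$R(y)\ne0$. At the point $x=p+s\sum_iy_iv_i$ we have, as $s\to0$,
\[
uF=s^\mu R(y)+O(s^{\mu+1}),\qquad
\nabla(uF)=s^{\mu-1}\sum_i\partial_iR(y)\,\nabla g_i(p)+O(s^\mu).
\]
Since $u(p)\neq0$, it follows that
\[
s\,\frac{\nabla F(x)}{F(x)}\longrightarrow
\sum_i\frac{\partial_iR(y)}{R(y)}\,\nabla g_i(p).
\]
By \eqref{eqn:pole}, the functions $\partial_iR/R$ have initial exponents
$-e_1,\ldots,-e_k$, so they are algebraically independent. The limits are
therefore dense in the span of the $\nabla g_i(p)$. This proves that
$\Lambda_Y\subset W_0$.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:main2}]
Draw $m=\lceil(\ln2n)/\theta\rceil$ independent trees $T_1,\ldots,T_m$. Call a
corner $Y=Y_C$ \emph{good} if all entries of
$\ini_Y\bigl(\prod_jF_{\ell(T_j,Y)}\bigr)$ are positive. By Lemma
\ref{lem:notice}, a given $Y$ fails to be good with probability at most
$n(1-\theta)^m\le1/2$. At most one component has $Y_C=\C^n$. So we can fix the
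trees in such a way that
\[
\sum_{Y\text{ good}}\nu_Y\ge\tfrac12\bigl(b_0(\Int S)-1\bigr).
\]
There are at most $2^{mh}$ tuples of open leaves. For each tuple, the product
of all non-zero polynomials tested on the $m$ paths can be computed with at
most $mh$ multiplications. By \eqref{eqn:class} and Lemma \ref{lem:conormal},
the sum above is at most $2^{4mh+n+1}$. Hence $b_0(\Int S)\le2^{4mh+n+3}$.
\end{proof}

\section{Higher Betti numbers}\label{sec:betti}

We end by showing that $b_0$ cannot be replaced by the sum of the Betti numbers
in Theorem \ref{the:main}. The idea of transferring a randomized speed-up from
Boolean to real inputs goes back to Snir \cite{Snir}. The algorithm for
recursive majority is standard (see \cite{SW}).

\begin{theorem}\label{the:betti}
For every $n=3^j$ there is a compact set $S\subset\R^n$, equal to the closure
of its interior and defined by linear polynomials in general position, with the
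following properties. We have $\log\sum_ib_i(S)\ge n^2$, and $S$ is recognized
with error $1/3$ by a randomized tree of height $O(n^{1.9})$.
\end{theorem}

\begin{proof}
Let $\varphi:\{0,1\}^n\to\{0,1\}$ be the $j$-fold iterate of the majority of
three bits. Put $M=2^n$ and $J=[0,1]\cup[2,3]\cup\cdots\cup[2M,2M+1]$. Let
\[
S=\{x\in[0,2M+1]^n\mid\varphi(\mathbf 1_J(x_1),\ldots,\mathbf 1_J(x_n))=1\}.
\]
Since $\varphi$ is monotone, $S$ is a finite union of closed $n$-dimensional
boxes. It is defined by polynomials of the form $X_i-c$, which are in general
position.

The Euler characteristic with compact supports is $M+1$ for $J$, and $-M$ for
$[0,2M+1]\setminus J$. It is additive and multiplicative, so
\[
\chi(S)=\sum_{z\in\{0,1\}^n}\varphi(z)(M+1)^{|z|}(-M)^{n-|z|}.
\]
This is the value at $(M+1,\ldots,M+1)$ of the multilinear polynomial
representing $\varphi$. It therefore equals the $j$-th iterate of
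$t\mapsto3t^2-2t^3$ evaluated at $M+1$. Since $|3t^2-2t^3|\ge|t|^3$ for
$|t|\ge3$, we obtain
\[
\sum_ib_i(S)\ge|\chi(S)|\ge(M+1)^n\ge2^{n^2}.
\]

To evaluate a majority gate, evaluate two of its inputs chosen at random, and
evaluate the third only if they disagree. This reads at most $(8/3)^j$ bits on
average. If we stop after $3(8/3)^j$ bits, then by Markov's inequality the
error is at most $1/3$. Each bit $\mathbf 1_J(x_i)$ is found by binary search
in $O(n)$ steps, and membership in the cube takes $O(n)$ steps. Since
$\log_3(8/3)<0.9$, the height is $O(n^{1.9})$.
\end{proof}

\end{document}
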